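\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Si}{\mathfrak S}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathsf P}
\newcommand{\cQ}{\mathsf Q}
\newcommand{\Mat}{\mathrm M}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Affine cellularity of generalized Schur algebras]
{Affine cellularity of generalized Schur algebras\\
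via Cauchy decomposition over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Axtell's theorem on the cellularity of the generalized Schur algebras
$S^A(n,d)$ to affine cellular algebras $A$ whose cell algebras are points or
rational curves, over any commutative ring. We then show that the range is
sharp: for $n,d\geq2$, affine cellularity is lost in dimension at least two,
and also for curves of positive genus. The same results hold for the wreath
products $A\wr\Si_d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be a commutative ring and let $A$ be a $\k$-algebra which is free as a
$\k$-module. Evseev and Kleshchev \cite{EK} attached to $A$ the generalized
Schur algebras
\[S^A(n,d)=\G^d\Mat_n(A),\]
which have the wreath product $A\wr\Si_d$ as an idempotent truncation when
$n\geq d$. Axtell \cite{Ax} proved, over a noetherian domain, that $S^A(n,d)$
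is cellular whenever $A$ is cellular in the sense of \cite{GL}. This extended
work of Kleshchev and Muth \cite{KM}, and it implies the theorems of Geetha and
Goodman \cite{GG} and of Green \cite{Gr} on wreath products.
\smallskip

Cellular algebras have finite rank. In the affine cellular algebras of Koenig
and Xi \cite{KX}, each layer of the cell chain carries a commutative
\emph{cell algebra} $B_j$, and cellular algebras are the case where every $B_j$
equals $\k$. For $A=\k[t,t^{-1}]$, the algebras $A\wr\Si_d$ and $S^A(n,d)$ are
the affine Hecke and affine $q$-Schur algebras of type A at $q=1$. These are
known to be affine cellular \cite{KX,Cui,DY,Be}. It is thus natural to ask
whether Axtell's theorem holds for affine cellular algebras in general.
\smallskip

We show that the answer depends on the geometry of the cell algebras. Our first
main result (Theorem \ref{thm:main} and Corollary \ref{cor:wreath}) holds over
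any $\k$. Suppose that each $B_j$ is either $\k$ or $\k[t,f^{-1}]$ with $f$
monic, and that its involution preserves some complement of $\k1$. Then
$S^A(n,d)$ and $A\wr\Si_d$ are affine cellular for all $n$ and $d$, with
explicit cell modules. Nothing is assumed about the bilinear forms of $A$.
Axtell's theorem is the case $B_j=\k$.
\smallskip

Our second main result (Theorem \ref{thm:sharp}) shows that this range is
sharp. Let $\k$ be an algebraically closed field of any characteristic. Let $A$
be affine cellular, with trivial involutions on the $B_j$, and finite over a
finitely generated centre $Z$. Let $S$ be $S^A(n,d)$ or $A\wr\Si_d$, with
$n,d\geq2$. If $A$ is semiprime, or cellular over a commutative $\k$-algebra,
then
\[S\text{ is affine cellular}\iff
\begin{array}{l}\text{each irreducible component of }\Spec Z\\
\text{is a point or a rational curve.}\end{array}\]
The implication from left to right needs neither of the last two hypotheses.
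Moreover, if cell modules are allowed to be projective rather than free over
their cell algebras, then $S$ has a cell chain if and only if $\dim Z\leq1$,
again without these hypotheses. Remark \ref{rem:open} describes the case that
we leave undecided.
\smallskip

As in \cite{Ax}, which in turn follows Krause \cite{Kr}, the cell chain comes
from a Cauchy decomposition. We need one for $\G^d(M\ot_BN)$, where $B$ is the
ring of functions on a curve (Theorem \ref{thm:Cauchy}). Its factors are built
from integral forms of global Weyl modules \cite{CP,FL}; see also \cite{BC}.
For $B=\mathbb C[t]$ this decomposition is due to Feigin, Khoroshkin and
Makedonskyi \cite{FKM}. The ranks of the Weyl modules in that case were found
by Chari and Loktev \cite{CL}, from whom we take the idea of a
Gelfand--Tsetlin filtration. We give direct proofs, valid over any ring. The
obstructions come from the determinant of a hypothetical cell module, which in
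the case of a curve is read in the endomorphism ring of the Jacobian.

\section{Preliminaries}

Unadorned tensor products are taken over the commutative ring $\k$.

\subsection{Weights and partitions}
Write $\Lambda(\ell)$ for the set of \emph{weights}
$\lambda=(\lambda_1,\dots,\lambda_\ell)$ with nonnegative integer entries, and
$\Lambda_d(\ell)$ for those with sum $d$. We put $\lambda_i=0$ for $i>\ell$,
and we order weights lexicographically. A \emph{partition} is a weakly
decreasing weight, and $\lambda'_c$ denotes the height of its $c$-th column.
The vector $\alpha_i$ has entries $1,-1$ in positions $i,i+1$ and zero
elsewhere.

\subsection{Divided powers}
Let $M$ be a free $\k$-module, possibly of infinite rank. The module
$\G^dM=(M^{\ot d})^{\Si_d}$ has a basis of orbit sums, so it commutes with
extension of scalars. Put $x^{(d)}=x^{\ot d}$, with $\G^dM=0$ and $x^{(d)}=0$
for $d<0$. The shuffle product $\ast$ satisfies
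\begin{equation}\label{eq:exp}
(x+y)^{(d)}=\sum_c x^{(c)}\ast y^{(d-c)},\qquad
\G^d(M\oplus N)\cong\bigoplus_c\G^cM\ot\G^{d-c}N .
\end{equation}
For $\lambda\in\Lambda(\ell)$ we write
$\G^\lambda M=\bigotimes_i\G^{\lambda_i}M$ and
\[[\mathbf u]=[u_1,\dots,u_\ell]
=u_1^{(\lambda_1)}\ot\dots\ot u_\ell^{(\lambda_\ell)}.\]

\begin{remark}\label{rem:conv}
Formulas involving $x^{(d)}$ are meant for all $x\in M\ot\k'$ and all
commutative $\k$-algebras $\k'$. Any homogeneous polynomial law of degree $d$
in $x$ is a linear function of $x^{(d)}$ in a unique way \cite{Ro}, and we
define linear maps by such laws. If $\k'$ has a $\k$-basis, then an element of
$N\ot\k'$ has \emph{coefficients} in $N$. The coefficients of the elements
$x^{(d)}$ span $\G^dM$. If $B$ is an algebra, then $\G^dB$ is already spanned
by the coefficients of the $b^{(d)}$ with $b$ a \emph{unit}: take
$b=1+\sum z_ib_i$ over $\k'=\k[z_1,\dots,z_d]/(z_1,\dots,z_d)^{d+1}$.
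\end{remark}

\subsection{Generalized Schur algebras and wreath products}
If $A$ is an algebra, free over $\k$, then $\G^dA$ is a subalgebra of
$A^{\ot d}$. For $\nu\in\Lambda_d(r)$ it lies in $\G^\nu A$, so it acts on
$\bigotimes_j\G^{\nu_j}M_j$ for any $\k$-free $A$-modules $M_j$. Put
$S^A(n,d)=\G^d\Mat_n(A)$ and $A\wr\Si_d=A^{\ot d}\rtimes\Si_d$. For the
idempotent $\xi=E_{11}\ast\dots\ast E_{dd}$ there is an isomorphism \cite{EK}
\begin{equation}\label{eq:wr}
A\wr\Si_d\cong\xi S^A(d,d)\xi,\qquad
(a_1\ot\dots\ot a_d)g\mapsto a_1E_{1,1g}\ast\dots\ast a_dE_{d,dg}.
\end{equation}
This holds in any rank. The map is bijective by \eqref{eq:exp}, and the
displayed elements multiply in the same way as monomial matrices.

\subsection{Cycles}
Let $B$ be a commutative algebra with a $\k$-basis containing $1$. A
\emph{cycle} of degree $p$, with values in a commutative $\k$-algebra $R$, is
an algebra map $\cP:\G^pB\to R$. Cycles are added by the rule
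$(\cP+\cQ)(b^{(p+q)})=\cP(b^{(p)})\cQ(b^{(q)})$. Write $\cQ\leq\cP$ if
$\cP=\cP'+\cQ$ for some cycle $\cP'$. The algebra map
\[\theta_{p,q}:\G^pB\ot\G^qB\to\G^{p-q}B\ot\G^qB,\qquad
a^{(p)}\ot b^{(q)}\mapsto a^{(p-q)}\ot(ab)^{(q)}\]
induces $(\cP',\cQ)\mapsto(\cP'+\cQ,\cQ)$. It is surjective, as we see by
taking $a$ to be a unit. Hence addition of cycles is cancellative, and
$\cQ\leq\cP$ if and only if $\cP\ot\cQ$ vanishes on $\ker\theta_{p,q}$.

For a weight $\lambda$, define
\[B_\lambda=\bigotimes_i\G^{\lambda_i-\lambda_{i+1}}B,\qquad
\theta_\lambda:\G^\lambda B\to B_\lambda,\quad
[\mathbf b]\mapsto\bigotimes_i(b_1\cdots b_i)^{(\lambda_i-\lambda_{i+1})}.\]
Thus $B_\lambda=0$ unless $\lambda$ is a partition.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item The map $\theta_\lambda$ is surjective. Its kernel is generated by the
ideals $\ker\theta_{\lambda_i,\lambda_{i+1}}$, placed in positions $i,i+1$.
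\item Let $\sigma$ be an involution of $B$, and suppose $B=\k1\oplus\bar B$
with $\sigma(\bar B)=\bar B$. Then $\theta_\lambda$ has a $\k$-linear section
commuting with $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For units $c_i$ we have
\begin{equation}\label{eq:sec}
\theta_\lambda[c_1,\ c_1^{-1}c_2,\ \dots,\ c_{\ell-1}^{-1}c_\ell]
=\bigotimes_ic_i^{(\lambda_i-\lambda_{i+1})},
\end{equation}
so $\theta_\lambda$ is surjective. An algebra map $\G^\lambda B\to R$ is a
tuple of cycles $(\cP_i)$, and it factors through $\theta_\lambda$ exactly when
$\cP_1\geq\dots\geq\cP_\ell$. This gives (1).

By \eqref{eq:exp}, $B_\lambda$ is the direct sum of the modules $\G^\nu\bar B$
with $\nu_i\leq\lambda_i-\lambda_{i+1}$ for all $i$. Take $c_i=1+z_ib_i$, with
$b_i\in\bar B$ and formal variables $z_i$. Send $[\mathbf b]\in\G^\nu\bar B$ to
the coefficient of $z^\nu$ in $[c_1,c_1^{-1}c_2,\dots]$. This defines a linear
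map commuting with $\sigma$, and it is a section by \eqref{eq:sec}.
\end{proof}

\subsection{Curve algebras}

\begin{definition}
A \emph{rational curve algebra} is an algebra $\k[t,f^{-1}]$, where
$f\in\k[t]$ is monic, possibly $f=1$. A \emph{curve algebra} is either a
rational one or, when $\k$ is an algebraically closed field, the coordinate
ring of a smooth irreducible affine curve.
\end{definition}

A curve algebra has a $\k$-basis containing $1$. For $\k[t,f^{-1}]$ with
$f\ne1$, take the $t^if^j$ with $0\leq i<\deg f$ and $j\in\Z$.

\begin{lemma}\label{lem:curve}
Let $B$ be a curve algebra. Then $\G^pB$ is a finitely generated algebra, and
$\G^pB\ot\G^qB$ is a projective $\G^{p+q}B$-module of rank $\binom{p+q}{p}$.
This module is free if $B$ is rational.
\end{lemma}

\begin{proof}
For $\k[t]$ these are classical facts on symmetric polynomials. They pass to
$\G^p\k[t,f^{-1}]=(\G^p\k[t])[1/f^{(p)}]$ by localization. The symmetric powers
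of a smooth curve are smooth \cite[Proposition 3.2]{Mi}, and a finite
surjective morphism of smooth varieties is flat. The rank is then given by
Galois theory.
\end{proof}

\section{Cauchy Decompositions}

In this section $B$ is a commutative algebra with a $\k$-basis containing $1$,
and $M,N$ are free $B$-modules of finite rank.

\subsection{Weyl modules}

\begin{definition}
Let $\lambda\in\Lambda(\ell)$. The \emph{Weyl module} $W_\lambda(M)$ is the
quotient of $\G^\lambda M$ by the relations
\begin{equation}\label{eq:W}
[\dots,u_i,\ u_{i+1}+u_ib,\dots]=[\dots,u_i,\ u_{i+1},\dots]\qquad(b\in B).
\end{equation}
Equivalently, we divide by the images of the maps
$\gamma_{i,h}:\G^{\lambda+h\alpha_i}M\ot\G^hB\to\G^\lambda M$, for
$1\leq h\leq\lambda_{i+1}$, given by
\[[\mathbf u]\ot b^{(h)}\mapsto\cdots\ot u_i^{(\lambda_i)}\ot
\big((u_ib)^{(h)}\ast u_{i+1}^{(\lambda_{i+1}-h)}\big)\ot\cdots.\]
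\end{definition}

This construction commutes with extension of scalars. If $M$ is an
$(A,B)$-bimodule and $\lambda\in\Lambda_d(\ell)$, then $\G^dA$ acts on
$W_\lambda(M)$. The right action
$[\mathbf u][\mathbf b]=[u_1b_1,\dots,u_\ell b_\ell]$ of $\G^\lambda B$ also
descends to $W_\lambda(M)$, because for a unit $b_i$ we have
$(u_ib)b_{i+1}=(u_ib_i)(b_i^{-1}bb_{i+1})$. For $M=B^m$, the diagonal torus
grades $W_\lambda(M)$ by $\Lambda(m)$. We call the components
\emph{weight spaces}.

In the formulas below we display only the tensor factors $i$ and $i+1$.

\begin{lemma}\label{lem:exchange}
For $u,w\in M$, $b\in B$ and $0\leq p\leq\lambda_i$, we have in $W_\lambda(M)$
\begin{equation}\label{eq:ex}
\big(u^{(p)}\ast w^{(\lambda_i-p)}\big)\ot(wb)^{(\lambda_{i+1})}
=\big(u^{(p-\lambda_{i+1})}\ast w^{(\lambda_i+\lambda_{i+1}-p)}\big)
\ot(-ub)^{(\lambda_{i+1})}.
\end{equation}
The algebra $\G^\lambda B$ acts on $W_\lambda(M)$ through $B_\lambda$.
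\end{lemma}

\begin{proof}
Let $s$ be an invertible variable. Then \eqref{eq:W} gives
$[u+sw,\ wb]=[u+sw,\ -s^{-1}ub]$, and the coefficient of $s^{\lambda_i-p}$ is
\eqref{eq:ex}. Now replace $u$ by $ua$, with $a\in B$. The right side of
\eqref{eq:ex} becomes a linear function of
$\theta_{p,\lambda_{i+1}}(a^{(p)}\ot b^{(\lambda_{i+1})})$. For $p=\lambda_i$
this shows that $\ker\theta_{\lambda_i,\lambda_{i+1}}$ acts as zero, so Lemma
\ref{lem:theta}(1) applies.
\end{proof}

\subsection{A branching rule}
Let $\lambda\in\Lambda(\ell)$ be a partition and write $M=M'\oplus eB$, where
$e$ is the last vector of a basis. By \eqref{eq:exp}, $\G^\lambda M$ is the
direct sum of the modules
\[X_\mu=\G^\mu M'\ot\G^{\lambda-\mu}B\qquad(0\leq\mu_i\leq\lambda_i),\]
where $[\mathbf u]\ot[\mathbf c]$ is identified with
$\bigotimes_k\big(u_k^{(\mu_k)}\ast(ec_k)^{(\lambda_k-\mu_k)}\big)$. Let
$G_{\geq\mu}$ be the image of $\bigoplus_{\nu\geq\mu}X_\nu$ in $W_\lambda(M)$,
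and define $G_{>\mu}$ likewise.

The ring $R_\mu=\G^\mu B\ot\G^{\lambda-\mu}B$ acts on $X_\mu$. Its tensor
factors give tautological cycles $\cQ_i$ and $\cQ_i'$, of degrees $\mu_i$ and
$\lambda_i-\mu_i$. The algebra $\G^\lambda B$ acts on $X_\mu$ through the
cycles $\cP_i=\cQ_i+\cQ'_i$. Let $\mathfrak k\subset R_\mu$ be the ideal
generated by the sets $(\cQ_i\ot\cP_{i+1})(\ker\theta_{\mu_i,\lambda_{i+1}})$.
It imposes the conditions $\cP_{i+1}\leq\cQ_i$. A solution of these conditions
amounts to an arbitrary choice of the cycles $\cQ'_i$ and $\cQ_i-\cP_{i+1}$.
Therefore
\[B_{\lambda/\mu}:=R_\mu/\mathfrak k\ \cong\
\bigotimes_i\big(\G^{\lambda_i-\mu_i}B\ot\G^{\mu_i-\lambda_{i+1}}B\big).\]
This is a $B_\mu$-algebra, since $\cQ_{i+1}\leq\cP_{i+1}\leq\cQ_i$. It is a
$B_\lambda$-algebra through the inclusion of $\G^{\lambda_i-\lambda_{i+1}}B$
in the $i$-th factor, for each $i$.

\begin{proposition}\label{prop:branch}
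The $B_\lambda$-module $G_{\geq\mu}/G_{>\mu}$ is a quotient of
$W_\mu(M')\ot_{B_\mu}B_{\lambda/\mu}$.
\end{proposition}

\begin{proof}
We must show that the surjection $\rho:X_\mu\to G_{\geq\mu}/G_{>\mu}$ kills the
relations of $W_\mu(M')$ and the submodule $X_\mu\mathfrak k$.

Apply \eqref{eq:W} to the vectors $u_k+y_kec_k$, where $u_k\in M'$ and the
$y_k$ are variables, and take the coefficient of $y^{\lambda-\mu}$. On the
right we get $[\mathbf u]\ot[\mathbf c]$. On the left, the term in which factor
$i+1$ contributes $y_i^h$ lies in $X_{\mu+h\alpha_i}$, so it vanishes modulo
$G_{>\mu}$ if $h>0$. The term with $h=0$ is
$[\dots,u_i,u_{i+1}+u_ib,\dots]\ot[\mathbf c]$. This proves the first claim.

Next let $x=[\mathbf u]\ot[\mathbf c]$, with all $c_k$ units. The coefficients
of such elements span $X_\mu$. Put $c=c_i^{-1}c_{i+1}$ and let $y$ be a
variable. Apply \eqref{eq:ex} with
\[p=\mu_i,\qquad u=u_ia,\qquad w=ec_i+y\,u_{i+1}c^{-1},\]
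and with $cb$ in place of $b$. The left side becomes
\[\big((u_ia)^{(\mu_i)}\ast w^{(\lambda_i-\mu_i)}\big)\ot
(ec_{i+1}b+y\,u_{i+1}b)^{(\lambda_{i+1})}.\]
Take the coefficient of $y^{\mu_{i+1}}$. The term in which factor $i$
contributes $y^h$ lies in $X_{\mu+h\alpha_i}$, and the term with $h=0$ is
$x\,\cQ_i(a^{(\mu_i)})\,\cP_{i+1}(b^{(\lambda_{i+1})})$. The right side of
\eqref{eq:ex} is a linear function of
$a^{(\mu_i-\lambda_{i+1})}\ot(ab)^{(\lambda_{i+1})}$. Hence the map
$\kappa\mapsto\rho\big(x\,(\cQ_i\ot\cP_{i+1})(\kappa)\big)$ factors through
$\theta_{\mu_i,\lambda_{i+1}}$. This proves the second claim.
\end{proof}

\begin{theorem}\label{thm:free}
Let $B$ be a curve algebra and $\lambda$ a partition. Then $W_\lambda(B^m)$ is
a finitely generated projective $B_\lambda$-module of rank
\[r_\lambda(m)=\prod_i\binom mi^{\lambda_i-\lambda_{i+1}}.\]
If $B$ is rational, then each weight space is free over $B_\lambda$.
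\end{theorem}

\begin{proof}
In the rational case, by extension of scalars, we may take $f$ to have
indeterminate coefficients and $\k$ to be the polynomial ring over $\Z$ in
these coefficients. So in all cases we may assume that $B^{\ot q}$ is a domain,
where $q=\lambda_1$. Let $F$ be its fraction field, and let
$x_1,\dots,x_q:B\to F$ be the inclusions of the tensor factors. Embed
$B_\lambda$ in $B^{\ot q}$ by placing its $i$-th factor in the positions $c$
with $\lambda'_c=i$. For $M=B^m$, define
\begin{equation}\label{eq:eta}
\begin{gathered}
\eta:W_\lambda(M)\ot_{B_\lambda}F\to
L(M):=\bigotimes_{c=1}^q{\textstyle\bigwedge^{\lambda'_c}}F^m,\\
[\mathbf u]\mapsto\bigotimes_cx_c(u_1)\wedge\dots\wedge x_c(u_{\lambda'_c}),
\end{gathered}
\end{equation}
where the products defining $L(M)$ are over $F$. This formula respects
\eqref{eq:W} and the action of $B_\lambda$. The $x_c$ are distinct, so
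$M\ot F\to\prod_cF^m$ is surjective by the Chinese remainder theorem. Thus
$\eta$ is surjective, and $W_\lambda(M)$ has rank at least $r_\lambda(m)$.

We now use induction on $m$, the case $m=0$ being trivial. By Lemma
\ref{lem:curve}, each $W_\mu(B^{m-1})\ot_{B_\mu}B_{\lambda/\mu}$ is projective
over $B_\lambda$. The sum of their ranks is
\[\sum_{\lambda_i\geq\mu_i\geq\lambda_{i+1}}r_\mu(m-1)
\prod_i\binom{\lambda_i-\lambda_{i+1}}{\lambda_i-\mu_i}
=\prod_i\left(\binom{m-1}{i}+\binom{m-1}{i-1}\right)^{\lambda_i-\lambda_{i+1}},\]
which equals $r_\lambda(m)$. So the surjections of Proposition
\ref{prop:branch} have torsion kernels, and are therefore isomorphisms. They
respect weights, and both assertions follow. We also see that $\eta$ is
bijective.
\end{proof}

\subsection{The Cauchy decomposition}
Write $uv$ for $u\ot v\in M\ot_BN$. For $\lambda\in\Lambda_d(d)$, define
\[\psi^\lambda:\G^\lambda M\ot_{\G^\lambda B}\G^\lambda N\to\G^d(M\ot_BN),\quad
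[\mathbf u]\ot[\mathbf v]\mapsto
(u_1v_1)^{(\lambda_1)}\ast\dots\ast(u_dv_d)^{(\lambda_d)}.\]
The image does not change when the parts of $\lambda$ are permuted. For a
partition $\lambda$, let $\F_{\geq\lambda}$ be the sum of the images of the
$\psi^\mu$ over the partitions $\mu\geq\lambda$ of $d$, and define
$\F_{>\lambda}$ likewise. Applying \eqref{eq:exp} to a basis of $N$ shows that
$\F_{\geq(1^d)}=\G^d(M\ot_BN)$.

\begin{theorem}[Cauchy decomposition]\label{thm:Cauchy}
Let $B$ be a curve algebra. For each partition $\lambda$ of $d$, the map
$\psi^\lambda$ induces an isomorphism
\[W_\lambda(M)\ot_{B_\lambda}W_\lambda(N)\cong\F_{\geq\lambda}/\F_{>\lambda}.\]
If $M$ is an $(A,B)$-bimodule and $N$ is a $(B,A)$-bimodule, then this is an
isomorphism of $\G^dA$-bimodules.
\end{theorem}

\begin{proof}
The element
$\psi^\lambda\big(\gamma_{i,h}([\mathbf u]\ot b^{(h)})\ot[\mathbf v]\big)$ is
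the coefficient of $s^h$ in
\[\psi^{\lambda+h\alpha_i}
\big([\mathbf u]\ot[\dots,v_i+sbv_{i+1},\ v_{i+1},\dots]\big),\]
so it lies in $\F_{>\lambda}$. The same holds with $M$ and $N$ exchanged. Hence
the induced map exists. It is surjective, and it is a bimodule map by the
formula for $\psi^\lambda$.

For injectivity we make the same reduction as in Theorem \ref{thm:free}. This
is allowed because a filtration with $\k$-free factors splits, and so survives
extension of scalars. Define
\[\zeta:\G^d(M\ot_BN)\to L(M)\ot_FL(N),\qquad
g^{(d)}\mapsto\bigotimes_c\wedge^{\lambda'_c}x_c(g),\]
where $g$ is regarded as a matrix and $\wedge^h$ denotes the matrix of
$h\times h$ minors. Now $\psi^\mu([\mathbf u]\ot[\mathbf v])$ is the
coefficient of $s^\mu$ in $(\sum_is_iu_iv_i)^{(d)}$. By the Cauchy--Binet
formula, its image under $\zeta$ is the coefficient of $s^\mu$ in
\[\bigotimes_c\ \sum_{|I|=\lambda'_c}\Big(\prod_{i\in I}s_i\Big)
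\bigwedge_{i\in I}x_c(u_i)\ot\bigwedge_{i\in I}x_c(v_i).\]
The largest monomial that can occur here is $s^\lambda$, and it arises only
from $I=\{1,\dots,\lambda'_c\}$ for all $c$. So $\zeta$ kills $\F_{>\lambda}$,
and $\zeta\psi^\lambda$ induces $\eta\ot\eta$. The latter map is injective on
$W_\lambda(M)\ot_{B_\lambda}W_\lambda(N)$, because this module is projective
over the domain $B_\lambda$ and \eqref{eq:eta} is bijective.
\end{proof}

\begin{remark}\label{rem:point}
If $B=\k$, then $B_\lambda=\k$ and $W_\lambda(M)$ is the classical Weyl module.
It has a basis of weight vectors indexed by semistandard tableaux
\cite[Theorem II.3.16]{ABW}. The conclusion of Theorem \ref{thm:Cauchy} also
holds in this case, by \cite[Theorem III.2.7]{HK}.
\end{remark}

\subsection{Bimodule filtrations}
The next lemma is from \cite[Section 5]{Ax}. We include a proof because our
ranks may be infinite. Let $A=J'_1\oplus\dots\oplus J'_r$ be a decomposition of
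an algebra into free $\k$-modules, such that each
$J_j=\bigoplus_{i\leq j}J'_i$ is an ideal. For $\nu\in\Lambda_d(r)$ put
\[J'_\nu=\G^{\nu_1}J'_1\ast\dots\ast\G^{\nu_r}J'_r,\qquad
J_{\geq\nu}=\bigoplus_{\mu\geq\nu}J'_\mu,\qquad
J_{>\nu}=\bigoplus_{\mu>\nu}J'_\mu.\]

\begin{lemma}\label{lem:bimod}
We have $\G^dA=\bigoplus_\nu J'_\nu$. Each $J_{\geq\nu}$ is an ideal, and the
shuffle product induces a bimodule isomorphism
$\bigotimes_j\G^{\nu_j}(J_j/J_{j-1})\cong J_{\geq\nu}/J_{>\nu}$.
\end{lemma}

\begin{proof}
The statements about $\k$-modules follow from \eqref{eq:exp}. For
$x_j\in J'_j$ we have
\[a^{(d)}\big(x_1^{(\nu_1)}\ast\dots\ast x_r^{(\nu_r)}\big)
=(ax_1)^{(\nu_1)}\ast\dots\ast(ax_r)^{(\nu_r)}.\]
Decompose each $ax_j$ along $J'_j\oplus J_{j-1}$ and expand. Every term that
involves a component in some $J_{j-1}$ lies in $J_{>\nu}$. The right action is
treated in the same way.
\end{proof}

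\section{Affine Cellular Algebras}

\subsection{Definition of affine cellular algebras}
Let $A$ be an algebra with anti-involution $\tau$, and let $B$ be a commutative
algebra with an involution $\sigma$, possibly the identity. Given an
$(A,B)$-bimodule $\Delta$, let $\Delta^\tau=\{x^\tau\mid x\in\Delta\}$ be the
$(B,A)$-bimodule with $b\,x^\tau a=(\tau(a)x\sigma(b))^\tau$.

\begin{definition}
A \emph{cell chain} of $A$ is a chain of ideals
$0=J_0\subset\dots\subset J_r=A$, together with the following data for each
$j$:
\begin{itemize}
\item[(C1)] a $\tau$-stable $\k$-submodule $J'_j$ with
$J_j=J_{j-1}\oplus J'_j$;
\item[(C2)] a finitely generated commutative algebra $B_j$ with involution
$\sigma_j$, and an $(A,B_j)$-bimodule $\Delta_j$ which is finitely generated
and projective over $B_j$;
\item[(C3)] a bimodule isomorphism
$J_j/J_{j-1}\cong\Delta_j\ot_{B_j}\Delta_j^\tau$ under which $\tau$ becomes
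$x\ot y^\tau\mapsto y\ot x^\tau$.
\end{itemize}
We call the $B_j$ \emph{cell algebras} and the $\Delta_j$ \emph{cell modules},
and we discard zero layers. An algebra with a cell chain will be called
\emph{locally affine cellular}. It is \emph{affine cellular} \cite{KX} if it
has a cell chain in which every $\Delta_j$ is free over $B_j$.
\end{definition}

If moreover every $B_j$ is $\k$, then we recover the cellular algebras of
\cite{GL}. A cellular basis consists of the elements of the $J'_j$ that
correspond to $x\ot y^\tau$, for $x,y$ in a basis of $\Delta_j$.

\subsection{Affine cellularity of generalized Schur algebras}

\begin{theorem}\label{thm:main}
Let $\k$ be a commutative ring and let $A$ be affine cellular, with data as
above. Suppose that each $B_j$ is $\k$ or a curve algebra, and that $\k1$ has a
$\sigma_j$-stable complement in $B_j$. Then for all $n,d\geq1$ the algebra
$S^A(n,d)$ has a cell chain for the anti-involution
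$(\mathrm{tr}\ot\tau)^{\ot d}$. The chain is indexed by the $r$-multipartitions
$\bs\lambda=(\lambda^{(1)},\dots,\lambda^{(r)})$ of $d$, and its cell algebras
and cell modules are
\[B_{\bs\lambda}=\bigotimes_j(B_j)_{\lambda^{(j)}},\qquad
\Delta_{\bs\lambda}=\bigotimes_jW_{\lambda^{(j)}}(\Delta_j^{\oplus n}).\]
If the curve algebras among the $B_j$ are rational, then $S^A(n,d)$ is affine
cellular.
\end{theorem}

Here $\mathrm{tr}$ is the matrix transpose. The condition on $\sigma_j$ holds
if $\sigma_j=\mathrm{id}$, if $2$ is invertible in $\k$, or if
$B_j=\k[t,t^{-1}]$ and $\sigma_j(t)=t^{-1}$. If every $B_j$ is $\k$, then so is
every $B_{\bs\lambda}$, and we obtain the main theorem of \cite{Ax}.

\begin{proof}
The ideals $\Mat_n(J_j)$ form a cell chain of $\Mat_n(A)$, with complements
$\Mat_n(J'_j)$, cell algebras $B_j$ and cell modules $\Delta_j^{\oplus n}$. We
may therefore assume $n=1$.

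Fix $j$, and drop it from the notation. For $p\geq0$, Theorem \ref{thm:Cauchy}
or Remark \ref{rem:point} filters the $\G^pA$-bimodule
$\G^p(\Delta\ot_B\Delta^\tau)$ with factors $W\ot_{B_\lambda}W^\tau$, where
$W=W_\lambda(\Delta)$. From the definition of $\psi^\lambda$,
\[\tau^{\ot p}\big(\psi^\lambda(x\ot y^\tau)\big)=\psi^\lambda(y\ot x^\tau)
\qquad(x,y\in\G^\lambda\Delta).\]
So the filtration is stable under $\tau^{\ot p}$, which acts on each factor as
in (C3).

We next construct stable complements. Since $W$ is projective, there are
finitely many $w_a\in W$ and $B_\lambda$-linear forms $\varphi_a$ with
$w=\sum_aw_a\varphi_a(w)$ for all $w\in W$. Lift $w_a$ to
$x_a\in\G^\lambda\Delta$, and let $\varsigma$ be the section from Lemma
\ref{lem:theta}(2). Then
\[w\ot z^\tau\mapsto\sum_{a,b}\psi^\lambda
\Big(x_a\,\varsigma\big(\varphi_a(w)\,\sigma(\varphi_b(z))\big)\ot x_b^\tau\Big)\]
is a $\k$-linear section of $\F_{\geq\lambda}\to W\ot_{B_\lambda}W^\tau$ which
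commutes with the involutions. Its image is a stable complement of
$\F_{>\lambda}$ in $\F_{\geq\lambda}$.

Now apply Lemma \ref{lem:bimod}, in which each $J'_\nu$ is stable under
$\tau^{\ot d}$. Refine the factor $\bigotimes_j\G^{\nu_j}(J_j/J_{j-1})$ by the
lexicographic product of the above filtrations. The resulting chain of ideals
has factors $\Delta_{\bs\lambda}\ot_{B_{\bs\lambda}}\Delta_{\bs\lambda}^\tau$.
Tensor products of the above complements give (C1). The remaining assertions
follow from Lemma \ref{lem:curve}, Theorem \ref{thm:free} and Remark
\ref{rem:point}.
\end{proof}

\begin{example}
The theorem applies to $C[t]$ and $C[t,t^{-1}]$ for every cellular algebra $C$.
In the smallest case, $S^{\k[t]}(2,2)$ has two layers. For $\lambda=(2)$, the
cell algebra is $\k[t_1+t_2,t_1t_2]$ and the cell module has basis
\[e_1^{(2)},\qquad e_1\ast e_2,\qquad e_1\ast(e_2t),\qquad e_2^{(2)}.\]
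For $\lambda=(1,1)$, the cell algebra is $\k[t]$ and the cell module has basis
$e_1\ot e_2$.
\end{example}

\subsection{Affine cellularity of wreath products}

\begin{corollary}\label{cor:wreath}
Under the hypotheses of Theorem \ref{thm:main}, the algebra $A\wr\Si_d$ is
locally affine cellular. It is affine cellular if the curve algebras among the
$B_j$ are rational.
\end{corollary}

\begin{proof}
The idempotent $\xi$ in \eqref{eq:wr} is fixed by the anti-involution.
Truncating the cell chain of $S^A(d,d)$ gives a chain with cell modules
$\xi\Delta_{\bs\lambda}$. If $s$ is an equivariant section for a layer, then
$x\mapsto\xi s(x)\xi$ is one for the truncated layer, so (C1) holds. Finally,
$\xi$ is the coefficient of $s_1\cdots s_d$ in
$\mathrm{diag}(s_1,\dots,s_d)^{(d)}$. Hence $\xi\Delta_{\bs\lambda}$ is a
direct sum of tensor products of weight spaces, and these are free in the
rational case.
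\end{proof}

\section{Obstructions to Affine Cellularity}

In this section $\k$ is an algebraically closed field. We let $A$ be any
$\k$-algebra which is finite as a module over its centre $Z$, with $Z$ finitely
generated. We fix $n,d\geq2$, and $S$ denotes either $S^A(n,d)$ or $A\wr\Si_d$.
By Noether's finiteness theorem, $S$ is finite over the noetherian central
subalgebra $\G^dZ$.

\subsection{Weak chains}
The obstructions do not involve the anti-involution. A \emph{weak chain} in a
ring $T$ is a finite chain of ideals from $0$ to $T$ whose factors are
isomorphic, as bimodules, to modules $\Delta\ot_C\Delta'$. Here $C$ is a
commutative ring, $\Delta$ is a $(T,C)$-bimodule, $\Delta'$ is a
$(C,T)$-bimodule, and both are finitely generated and projective over $C$. The
chain is \emph{free} if they are all free. After replacing $C$ by a direct
factor, we may and do assume that $\Delta$ and $\Delta'$ are faithful over $C$.
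If $T$ has a weak chain, then so does $fTf$ for any idempotent $f$.

\begin{lemma}\label{lem:centre}
Let $T$ be a finite algebra over a commutative noetherian ring $R_0$, with a
weak chain. Then each $C$ is a finite $R_0$-algebra, and $R_0$ acts on $\Delta$
and $\Delta'$ through $C$. Hence flat base change of $R_0$ preserves weak
chains and free weak chains.
\end{lemma}

\begin{proof}
For $z\in R_0$, the operators $z\ot1$ and $1\ot z$ on $\Delta\ot_C\Delta'$
agree. Comparing matrix entries in local bases shows that $z$ acts on both
modules by the same element of $C$. Moreover $C$ embeds in the finite
$R_0$-module $\End_{R_0}(\Delta\ot_C\Delta')$.
\end{proof}

\begin{lemma}\label{lem:lattice}
Suppose in addition that $R_0$ is a domain with fraction field $K_0$. Let
$\pi:T\to\bar T$ be a surjection of $R_0$-algebras. Assume that the centre of
$\bar T$ contains a normal domain $R\supset R_0$ with fraction field $K$, and
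that
\[\bar T\subset\bar T\ot_{R_0}K_0=\End_K(L)\]
for a $K$-vector space $L$. Let $J$ be the first term of the chain with
$\pi(J)\neq0$. Then there is a $(T,R)$-bimodule $Y$, finitely generated and
projective over $R$, with a bimodule surjection $Y\ot_RK\to L$ whose kernel is
annihilated by $J$. The two actions of $R_0$ on $Y$ agree, and $Y$ is free over
$R$ if the chain is free.
\end{lemma}

\begin{proof}
Dividing by the preceding term, we may assume $J=\Delta\ot_C\Delta'$. Since
$\End_K(L)$ is simple, there is $\epsilon\in J\ot_{R_0}K_0$ with
$\pi(\epsilon)=1$. Each $c\in C$ is a bimodule endomorphism of $J$. So for
$x\in J$ we have $c(x)\epsilon=x\,c(\epsilon)$ and
$\epsilon\,c(x)=c(\epsilon)x$. Thus $\chi(c)=\pi(c(\epsilon))$ is central, and
$\pi(c(x))=\chi(c)\pi(x)$. It follows that $\chi:C\to K$ is a map of
$R_0$-algebras. Its image is integral over $R_0$, and so lies in $R$. Put
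\[Y=\Delta\ot_CR,\qquad V=\Delta\ot_CK,\qquad V'=K\ot_C\Delta'.\]
Then $\pi$ induces a nonzero map $V\ot_KV'\to\End_K(L)$. For suitable
$v'\in V'$ and $l\in L$, the bimodule map $v\mapsto\pi(v\ot v')l$ from $V$ to
$L$ is nonzero, hence surjective. Let $U$ be its kernel.

Take $x=u\ot u'\in J$, where the image of $u$ in $V$ is not in $U$. For
$y\in J$ we have $xy=u\ot u'y$. So left multiplication by $x$ maps $U\ot_KV'$
into $(u\ot V')\cap(U\ot_KV')=0$, and $xU=0$. Such elements $u$ form the
complement of a proper subgroup of $\Delta$, so they generate $\Delta$. Hence
$JU=0$.
\end{proof}

\subsection{Dimension at least two}

\begin{proposition}\label{prop:dim}
If $\dim Z\geq2$, then $S$ has no weak chain.
\end{proposition}

\begin{proof}
Suppose that it has one. Let $e=\dim Z$, let $Z_0\subset Z$ be a Noether
normalization, and let $N$ be the largest nilpotent ideal of $A$. The algebra
$(A/N)\ot_{Z_0}\Frac Z_0$ is nonzero and semisimple. So over a dense open
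subset of $\Spec Z_0$, the algebra $A/N$ is Azumaya over a smooth centre of
pure dimension $e$. Its completion at a closed point $x$ of this subset is a
product of matrix algebras over copies of $\k[[y_1,\dots,y_e]]$. Lift a
primitive idempotent of this product to an idempotent $f$ in the completion of
$A$.

Let $R_0$ be the completion of $\G^dZ_0$ at the image of $(x,\dots,x)$. That
point has only one preimage in $\Spec Z_0^{\ot d}$. So base change to $R_0$
completes finite $Z_0^{\ot d}$-modules at $(x,\dots,x)$, and it commutes with
$\Si_d$-invariants by flatness. In particular $R_0$ is a domain. The algebra
\[T=f^{\ot d}\,(S\ot_{\G^dZ_0}R_0)\,f^{\ot d}\]
has a weak chain. The map $A\to A/N$ splits linearly, so it induces a
surjection from $S$ with nilpotent kernel. We thus get a surjection
$T\to\bar T$ with nilpotent kernel, where
\[\bar T=(\Mat_n(\k)^{\ot d}\ot P)^{\Si_d}\quad\text{or}\quad
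\bar T=P\rtimes\Si_d,\]
and $P=\k[[y_{ai}\mid 1\leq a\leq d,\ 1\leq i\leq e]]$. Put $R=P^{\Si_d}$ and
$F=\Frac P$. By Galois descent, Lemma \ref{lem:lattice} applies with
$L=((\k^n)^{\ot d}\ot F)^{\Si_d}$ or $L=F$, respectively. As $\ker\pi$ is
nilpotent, $J$ becomes the unit ideal over $K_0$. Hence $Y\ot_RK=L$, and $Y$ is
a $\bar T$-submodule of $L$ which is free over the local ring $R$.

In the wreath case put $H=1$ and $Y'=Y$. In the Schur case put $H=\Si_{d-1}$
and $Y'=(E_{11}^{(d-1)}\ast E_{22})Y$, and embed $Y'$ in $F^H$ by taking the
coefficient of $e_1^{\ot(d-1)}\ot e_2$. For $p\in P^H$, the sum of the
$\Si_d/H$-translates of $E_{11}^{\ot(d-1)}\ot E_{22}\ot p$ then acts on $Y'$ as
multiplication by $p$. So in both cases $Y'\subset F^H$ is a $P^H$-submodule
which is free over $R$ of rank $h=[\Si_d:H]\geq2$.

After scaling by an element of $R$, we may assume that $Y'$ has an $R$-basis
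$v_1,\dots,v_h$ in $P$. Let $\gamma$ be their greatest common divisor in $P$.
Let $g$ run over representatives of the cosets $gH$, and put
\[\delta=\det\big(g(v_i/\gamma)\big)_{g,i}\in P.\]
Let $\mathfrak h$ be a prime of $P$ of height one, with residue field $\kappa$.
For $a\neq b$ it cannot contain both $y_{a1}-y_{b1}$ and $y_{a2}-y_{b2}$. So
the characters $P^H\to\kappa$ induced by the elements $g$ are distinct. The
$R$-linear maps $Y'\to\kappa$, $v\mapsto g(v/\gamma)$, are nonzero eigenvectors
for these characters, so they are linearly independent. Thus
$\delta\notin\mathfrak h$. As $\mathfrak h$ was arbitrary, $\delta$ is a unit.
But all $h$ rows of the matrix agree modulo the maximal ideal of $P$. This is a
contradiction.
\end{proof}

\subsection{Curves of positive genus}
Let $D$ be the coordinate ring of a smooth irreducible affine curve, with
smooth completion $X$. Put $P=D\ot D$ and $R=\G^2D$. Let $s$ be the flip of $P$
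and $\mathfrak d\subset P$ the ideal of the diagonal. The endomorphism ring
$\E$ of the Jacobian of $X$ is a free $\Z$-module of finite rank, nonzero if
$X$ has positive genus. The action of correspondences gives a homomorphism
$\Pic(X\times X)\to\E$ which kills the fibres of both projections and sends the
diagonal to $1$; see \cite[Section 6]{Mi}. It therefore induces a homomorphism
\[\varphi:\Pic P\to\E,\qquad\varphi(\mathfrak d)=-1.\]
Since $R$ is regular, any finitely generated $R$-module $Y$ has a determinant
in $\Pic R$. Put $\Phi(Y)=\varphi(P\ot_R\det Y)$. This is additive on exact
sequences and vanishes on free modules.

\begin{lemma}\label{lem:det}
Let $Y$ be a finitely generated torsion-free $R$-module.
\begin{enumerate}
\item If $Y$ is a $D\wr\Si_2$-module of rank $2$ over $R$, then
$\Phi(Y)\in-1+2\E$.
\item If $Y$ is a $\G^2\Mat_m(D)$-module of rank $m^2$ over $R$, with $m\geq2$,
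then $\Phi(Y)\in\pm\binom m2+m^2\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to the double dual does not change the determinant. As $R$ is regular
of dimension two, we may thus assume that $Y$ is projective. Put $F=\Frac P$.
Locally on $\Spec R$ we have $P=R\oplus Rp$ for some $p$, and then $p-s(p)$
generates $\mathfrak d$. So the trace dual of $P$ over $R$ is
$\mathfrak d^{-1}$. A fractional ideal $I$ of $P$ which is projective over $R$
is Cohen--Macaulay, hence invertible. The same local description shows that
$u\wedge v\mapsto us(v)-vs(u)$ identifies $P\ot_R\det I$ with
$\mathfrak d\,I\,s(I)$. Therefore
\begin{equation}\label{eq:det}
\Phi(I)=2\varphi(I)-1\qquad\text{if }s(I)=I.
\end{equation}
In (1), $Y$ embeds in the simple $F\rtimes\Si_2$-module $F$ as such an ideal,
and the claim follows.

In (2), embed $Y$ in $(\k^m\ot\k^m\ot F)^{\Si_2}$. Put $I_0=E_{11}^{(2)}Y$ and
$I=(E_{11}\ast E_{22})Y$. Embed these in $\Frac R$ and $F$ by taking the
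coefficients of $e_1\ot e_1$ and $e_1\ot e_2$, respectively. Permutation
matrices permute the weight spaces, so
\[Y\cong I_0^{\oplus m}\oplus I^{\oplus\binom m2}\]
over $R$. The element $aE_{11}\ast bE_{22}$ acts on $I$ as $a\ot b$, so $I$ is
an invertible fractional ideal of $P$. The element $E_{11}\ast E_{21}$ gives an
inclusion $I_0\subset I$, and $E_{11}\ast E_{12}$ maps $I$ to $I_0$ by the
trace. Thus $I_0P\subset I\subset I_0\mathfrak d^{-1}$. Since $\mathfrak d$ is
an invertible prime ideal, $I$ equals $I_0P$ or $I_0\mathfrak d^{-1}$. Now
\eqref{eq:det} gives $\Phi(Y)=m^2\varphi(I_0P)\mp\binom m2$.
\end{proof}

\begin{proposition}\label{prop:genus}
If some irreducible component of $\Spec Z$ is a non-rational curve, then $S$
has no free weak chain.
\end{proposition}

\begin{proof}
Suppose that it has one.
\smallskip

\emph{Step 1: localization.}
Inverting $z\in Z$ in $A$ amounts to inverting $z^{(d)}$ in $S$, and this
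preserves free weak chains. So we may assume that $Z_{\mathrm{red}}$ is the
coordinate ring $D$ of a smooth irreducible curve of positive genus. By
smoothness, $D$ lifts to a subalgebra of $Z$, over which $A$ is finite. Let $N$
be the largest nilpotent ideal of $A$. By Tsen's theorem, after a further
localization,
\[A/N=\prod_i\Mat_{r_i}(D_i),\]
where each $D_i\supset D$ is a curve algebra, finite over $D$. By L\"uroth's
theorem, each $D_i$ has positive genus.
\smallskip

\emph{Step 2: reduction to $d=2$.}
Let $\Omega$ be an algebraic closure of $\Frac D^{\ot(d-2)}$, and let
$c_3,\dots,c_d:D\to\Omega$ be the tautological points. Let $D'$ be the
coordinate ring of their complement in $\Spec(D\ot\Omega)$. Put
$R_0=\G^2_\Omega D'$. The composite
\[\G^dD\to\G^2D\ot D^{\ot(d-2)}\to\G^2D\ot\Omega\to R_0\]
is flat, by Lemma \ref{lem:curve}. Each of the $d!/2$ ways of placing
$c_3,\dots,c_d$ in $d$ positions gives a surjection
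$D^{\ot d}\ot_{\G^dD}R_0\to D'\ot_\Omega D'$. The corresponding closed subsets
are disjoint, so
\[D^{\ot d}\ot_{\G^dD}R_0\to\prod_{\Si_d/\Si_2}D'\ot_\Omega D'\]
is surjective. It is an isomorphism, as both sides are projective of rank $d!$
over $R_0$. The group $\Si_d$ permutes the factors transitively. Put
$A'=A\ot_DD'$ and $A_k=A\ot_{D,c_k}\Omega$. It follows that
$T=S\ot_{\G^dD}R_0$ is isomorphic to
\[S^{A'}(n,2)\ot Q\quad\text{or}\quad(A'\wr\Si_2)\ot Q,\]
with all constructions now over $\Omega$. Here $Q=\bigotimes_k\Mat_n(A_k)$ or
$Q=\Mat_{d!/2}(\bigotimes_kA_k)$ is a nonzero finite-dimensional algebra. By
Lemma \ref{lem:centre}, $T$ has a free weak chain. From now on we work over
$\Omega$ and write $D_i$ for $D_i\ot_DD'$, which is a curve algebra of the same
genus.
\smallskip

\emph{Step 3: choice of a layer.}
There is a nilpotent ideal $\mathfrak n$ of $T$ with
$T/\mathfrak n=\prod_\beta T_\beta$, where the factors are listed below. We
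attach a positive integer $w_\beta$ to each of them. In the table $i<j$, and
$q$ runs over the dimensions of the simple $Q$-modules.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|l|}\hline
\text{case}&T_\beta&w_\beta\\\hline
\text{Schur, type I}&\Mat_q(\G^2\Mat_{nr_i}(D_i))&q\binom{nr_i}{2}\\
\text{Schur, type II}&\Mat_{w_\beta}(D_i\ot D_j)&qn^2r_ir_j\\
\text{wreath, type I}&\Mat_{w_\beta}(D_i\wr\Si_2)&qr_i^2\\
\text{wreath, type II}&\Mat_{w_\beta}(D_i\ot D_j)&2qr_ir_j\\\hline
\end{array}\]
Let $p$ be a prime dividing $n$ in the Schur case, and let $p=2$ in the wreath
case. Let $v$ be the $p$-adic valuation. If $p$ divides $m$, then
\begin{equation}\label{eq:val}
v\big(\tbinom m2\big)\leq v(m)<v(m^2).
\end{equation}
Decomposing by matrix units, and by weight spaces in the first row of the
table, we obtain the following.
\begin{itemize}
\item[($*$)] For any ring $R$, a $(T_\beta,R)$-bimodule is, over $R$, a direct
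sum of $p^{v(w_\beta)}$ isomorphic modules.
\end{itemize}

Let $a=\min_\beta v(w_\beta)$. A factor of type II has larger valuation than
one of the type I factors for $i$ and $j$ with the same $q$. So $a$ is attained
only in type I. For each $\beta$, let $J(\beta)$ be the first term of the chain
with nonzero image in $T_\beta$. Among the indices with $v(w_\beta)=a$, choose
$\alpha$ such that $J=J(\alpha)$ is as large as possible. Then
$v(w_\beta)>a$ whenever $J$ maps to zero in $T_\beta$.
\smallskip

\emph{Step 4: the determinant.}
Let $R=\G^2D_i$ be the centre of $T_\alpha$, and define $\E$ and $\Phi$ using
$D_i$. Apply Lemma \ref{lem:lattice} to $T\to T_\alpha$. We get a bimodule $Y$,
free over $R$, and a surjection $Y\ot_RK\to L$ whose kernel $U$ satisfies
$JU=0$.

Filter $Y_0=Y\cap U$ by the submodules $Y\cap\mathfrak n^kU$. The factors are
direct sums of torsion-free $(T_\beta,R)$-bimodules killed by $J$. If the image
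of $J$ in $T_\beta$ is nonzero, then it contains a nonzero element of $R_0$,
because $T_\beta\ot_{R_0}K_0$ is simple. So such a $\beta$ cannot occur. By
Step 3 and ($*$), we get $\Phi(Y_0)\in p^{a+1}\E$.

The $T_\alpha$-module $Y/Y_0$ is a lattice in $L$. In the Schur case it is a
sum of $q$ copies of a module as in Lemma \ref{lem:det}(2), with $m=nr_i$. In
the wreath case it is a sum of $w_\alpha$ copies of a module as in Lemma
\ref{lem:det}(1). Using \eqref{eq:val}, we find in both cases that
\[0=\Phi(Y)=\Phi(Y_0)+\Phi(Y/Y_0)\in\pm w_\alpha+p^{a+1}\E.\]
Since $D_i$ has positive genus, $\E\neq0$. So the rational number
$w_\alpha/p^{a+1}$ lies in $\E$ and is integral over $\Z$. This contradicts
$v(w_\alpha)=a$.
\end{proof}

\subsection{The criterion}
Call a finitely generated commutative $\k$-algebra \emph{of rational type} if
each irreducible component of its spectrum is a point or a rational curve.
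Singularities and nilpotent elements are allowed.

\begin{theorem}\label{thm:sharp}
Let $\k$ be an algebraically closed field. Let $A$ be affine cellular with all
$\sigma_j=\mathrm{id}$, and finite over its finitely generated centre $Z$. Let
$n,d\geq2$, and let $S$ be $S^A(n,d)$ or $A\wr\Si_d$.
\begin{enumerate}
\item The algebra $S$ is locally affine cellular if and only if $\dim Z\leq1$.
\item Each of the following statements implies the next:
\begin{enumerate}
\item[(i)] every $B_j$ is of rational type;
\item[(ii)] $S$ is affine cellular;
\item[(iii)] $Z$ is of rational type.
\end{enumerate}
They are equivalent if $A$ is semiprime, or if the maps $Z\to B_j$ of Lemma
\ref{lem:centre} are all surjective.
\end{enumerate}
The existence statements hold for the anti-involution induced by $\tau$. The
necessary conditions hold for any anti-involution of $S$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:dim} and \ref{prop:genus} give the necessity in (1) and
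the implication (ii)$\Rightarrow$(iii).

If $\dim Z\leq1$, then $\dim B_j\leq1$ for all $j$, by Lemma \ref{lem:centre}.
The same bound holds under (i). In either case, filter $B_j$ by ideals with
factors $D=B_j/\mathfrak p$, where $\mathfrak p$ is prime. If $\dim D=1$, let
$\tilde D$ be the normalization and let $c\neq0$ lie in the conductor. Then
$c\tilde D\cong\tilde D$ is an ideal of finite codimension in $D$. So $B_j$ has
a finite chain of ideals $I$ whose factors are isomorphic, as modules, to
$B_j$-algebras $B'$, where each $B'$ is $\k$ or the normalization of a
one-dimensional component.

The $j$-th layer of $A$ is $\Mat_m(B_j)$ for some $m$, with $\tau$ acting by
transposition. The sub-bimodules $\Mat_m(I)$ refine it into layers with cell
algebras $B'$ and free cell modules $\Delta_j\ot_{B_j}B'$. Linear complements
in $B_j$ give $\tau$-stable complements. A smooth rational affine curve has
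coordinate ring $\k[t,f^{-1}]$. Theorem \ref{thm:main} and Corollary
\ref{cor:wreath} now give the sufficiency in (1) and the implication
(i)$\Rightarrow$(ii).

Finally assume (iii). Any quotient of $Z$ is of rational type, which settles
the surjective case. Suppose that $A$ is semiprime, so that $Z$ is reduced. A
one-dimensional component of $\Spec B_j$ dominates a component of $\Spec Z$,
with function field $K$, say. The algebra $A\ot_ZK$ is semisimple with centre
$K$. So it is a simple bimodule with endomorphism ring $K$. The nonzero algebra
$B_j\ot_ZK$ acts faithfully by endomorphisms on a subquotient of this bimodule.
Hence $B_j\ot_ZK=K$, and the component is rational.
\end{proof}

\begin{corollary}\label{cor:comm}
Let $B$ be a finitely generated commutative $\k$-algebra, and let $A$ be a
nonzero cellular $B$-algebra, for instance $A=B$. For $n,d\geq2$, each of the
$\k$-algebras $S^A(n,d)$ and $A\wr\Si_d$ is affine cellular if and only if $B$
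is of rational type.
\end{corollary}

\begin{proof}
Here every $B_j$ equals $B$, and the composite $B\to Z\to B_j$ is the identity.
\end{proof}

\begin{example}
Let $d\geq2$. The algebra $B\wr\Si_d$ is affine cellular if $B$ is the
coordinate ring of an affine nodal or cuspidal cubic. For an affine elliptic
curve it is locally affine cellular but not affine cellular. For $B=\k[x,y]$ it
is neither.
\end{example}

\begin{remark}\label{rem:open}
The assumption $n,d\geq2$ is needed, since $S^A(n,1)=\Mat_n(A)$, and $S^B(1,d)$
is commutative when $B$ is. Also, neither implication in Theorem
\ref{thm:sharp}(2) can be reversed in general. To see this, let
$D\supset\k[t]$ be a curve algebra of positive genus, finite over $\k[t]$.

The square-zero extension $A=\k[t]\oplus D$ has a cell chain with cell algebras
$D$ and $\k[t]$. So (i) fails for this chain, while (ii) holds by Corollary
\ref{cor:comm}.

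Next give $\Mat_3(D)$ the product $x\cdot y=xE_{11}y$. Let $\Mat_2(\k[t])$ act
on both sides of it by matrix multiplication, as the lower right block. Then
$A=\Mat_3(D)\oplus\Mat_2(\k[t])$ is an affine cellular $\k[t]$-algebra, and
$x+y$ acts on the cell module $D^3$ as $xE_{11}+y$. This action has nilpotent
kernel, and the scalars in its image are $\k[t]$. So
$Z_{\mathrm{red}}=\k[t]$, and (iii) holds. On the other hand,
$A/N=D\times\Mat_2(\k[t])$. The proof of Proposition \ref{prop:genus} uses
positive genus only for the chosen factor $T_\alpha$, and for $p=2$ that factor
comes from $D$. Hence $A\wr\Si_d$ is not affine cellular.

Under the hypotheses of Theorem \ref{thm:sharp}, affine cellularity of $S$ thus
remains undecided only when $Z$ is of rational type and some $B_j$ is not. We
do not have a criterion in that case.
\end{remark}

\end{document}
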